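\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exact exceptional points of every order and type\\ in lossless resonator systems}
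\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exceptional points of subwavelength resonators are usually designed with gain and loss, and obtained at leading order in the material contrast. We prove that radiation alone produces them, exactly, for the full three-dimensional Helmholtz problem. First, for every $N\ge2$ and every sufficiently small real contrast, we construct a chain of $N$ spheres of a single lossless material whose $N$ Minnaert resonances merge into one exceptional point of order $N$. We then show that passivity is the only constraint on a finite set of resonances with positive real parts. Given finitely many frequencies in the open fourth quadrant, and any list of Jordan blocks at each of them, there is a finite union of small spheres which has these resonances with exactly these blocks. The material may be fixed in advance, and may be sound-soft or sound-hard. In particular, resolvents in obstacle scattering have poles of every order.
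\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35B34, 35P25, 47A56.

\section{Introduction}

At an exceptional point of order $N$, a group of $N$ resonant frequencies merge together with their modes, and the Green's function acquires a pole of order $N$. A perturbation then typically splits the resonance by the $N$th root of its size, an effect which is used in the design of sensors \cite{wiersig}. For high-contrast subwavelength resonators, the mathematical theory was initiated by Ammari, Davies, Hiltunen, Lee and Yu \cite{ADHLY}. They showed that a parity--time-symmetric pair with balanced gain and loss has an \emph{asymptotic} exceptional point: the weighted capacitance matrix, which gives the resonances at leading order, is defective. In \cite{highorder} they proved the same for order three and found higher orders numerically. This approach has two limitations, both noted in \cite{ADHLY}. Gain is hard to implement, and radiation breaks the parity--time symmetry, so that the coalescence is not expected to be exact. It is natural to ask which degeneracies the differential problem can have exactly, and whether they require gain or loss at all.

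We first answer this question for the Minnaert resonances of $N$ spherical resonators made of one lossless material. We prove that the radii and positions can be chosen so that all $N$ resonances form a single exact exceptional point of order $N$ (Theorem \ref{thm:chain}). The spheres lie on a line and their radii are almost equal. The exceptional point is isolated, in the sense that every other resonance in a fixed frequency band decays much faster. With positive material parameters the capacitance matrix is diagonalizable, so it cannot account for this effect. We place the resonators at distances comparable to the wavelength, where the retarded interaction is as strong as the radiative damping and supplies the complex phases that gain and loss would otherwise provide.

Our second result concerns arbitrary frequencies and arbitrary degeneracies. A resonance has a \emph{type}, which is the list of the sizes of its Jordan blocks. We prove that any finitely many points of the open fourth quadrant, with any types, are resonances of some finite union of arbitrarily small spheres (Theorem \ref{thm:main}). The material is fixed beforehand. It can be any penetrable material whose parameters avoid three explicit curves, or it can be sound-soft or sound-hard. It follows that the Dirichlet and Neumann Laplacians outside smooth obstacles in $\R^3$ have resolvent poles of every order (Corollary \ref{cor:obstacle}).

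Exceptional points caused by radiation have been computed in several lossless structures, for example dielectric cylinders \cite{abdrabou}. Matsushima and Yamada gave numerical evidence for a defective resonance of sound-hard obstacles in the plane, and raised the question of their existence in three dimensions \cite{MY}; see \cite{matsushima} for sound-soft obstacles. That retardation can make a dimer defective is known in coupled-dipole models (see the discussion in \cite{corsaro}), and high-order points have been designed for point scatterers with complex polarizabilities \cite{scali}. For one-dimensional chains, \cite{fabry} obtains exceptional points from radiation beyond the subwavelength regime, and exact ones under a modified radiation condition. For dispersive resonators, \cite{alexopoulos} constructs points of order two and three of a reduced matrix pencil. To our knowledge, no exact exceptional point had been proved to exist for lossless subwavelength resonators in three dimensions, or for sound-soft or sound-hard obstacles.

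In scattering theory, resonances are generically simple \cite{KZ,xiong}, although multiple poles are known to occur for Schr\"odinger operators \cite{sjostrand}. On the half-line, Korotyaev's characterization of Jost functions \cite{korotyaev} allows one to move finitely many resonances of a real potential, and so to create poles of any order. That argument rests on one-dimensional inverse scattering, where the potential is a free function and each resonance has a single Jordan block. Theorem \ref{thm:main} is closer in spirit to Colin de Verdi\`ere's prescription of a finite part of the spectrum of a Laplacian \cite{CdV1}, and we borrow from him, and from Arnold, the use of transversality to make a degeneracy survive approximation \cite{CdV2}. Unlike his theorem, ours does not exclude further resonances. The main task here is to find transversal degeneracies when all the available parameters are real and all the radii must be positive.

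\section{Resonances of lossless systems}\label{sec:setting}

Let $D\subset\R^3$ be a union of balls $D_j=B(z_j,r_j)$, $j=1,\dots,N$, with disjoint closures. We call $D$ a \emph{configuration}. The wave speed outside $D$ is $1$. All the balls have the same contrast $\delta>0$ and the same wave speed $v_b>0$. The resonance problem is
\begin{equation}\label{eq:problem}
\left\{\begin{array}{ll}
\Delta u+\omega^2u=0 & \text{in }\R^3\setminus\overline D,\\[0.2em]
\Delta u+\omega^2v_b^{-2}u=0 & \text{in } D,\\[0.2em]
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_- & \text{on }\p D,\\[0.2em]
u\text{ is outgoing},
\end{array}\right.
\end{equation}
where $|_+$ and $|_-$ are the limits from outside and inside. Put
$$\alpha=\frac1\delta,\qquad \beta=\frac1{\delta v_b^2},$$
and let $\alpha_D,\beta_D$ be equal to $\alpha,\beta$ in $D$ and to $1$ outside. The operator behind \eqref{eq:problem} is $P=-\beta_D^{-1}\nabla\cdot\alpha_D\nabla$, which is self-adjoint on $L^2(\R^3,\beta_D\de x)$. We also allow sound-soft and sound-hard balls, for which $P$ is the Dirichlet or Neumann Laplacian $-\Delta$ on $\R^3\setminus\overline D$. For sound-hard balls we set $\alpha=\beta=0$.

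We call the material \emph{admissible} if it is sound-soft, sound-hard, or penetrable with
\begin{equation}\label{eq:admissible}
\alpha\ne1,\qquad\beta\ne1,\qquad \beta-1+3\,\frac{\alpha-1}{\alpha+2}\ne0.
\end{equation}
The last condition says that a small ball backscatters at leading order. Every material with $\delta\le2/5$ and $\delta v_b^2\ne1$ is admissible. We assume admissibility throughout.

\subsection{The type of a resonance}

The resolvent $R(\omega)=(P-\omega^2)^{-1}$ continues meromorphically from $\Im\omega>0$ to $\C$ as an operator $L^2_{\mathrm{comp}}\to L^2_{\mathrm{loc}}$ \cite[Chapter 4]{DZ}. The \emph{resonances} are its poles with $\Re\omega>0$. By self-adjointness and Rellich's theorem, they satisfy $\Im\omega<0$.

Let $\n=(n_1\ge\dots\ge n_m\ge1)$ be a list of integers. A resonance $\omega_*$ has \emph{type} $\n$ if, near $\omega_*$,
\begin{equation}\label{eq:type}
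R(\omega)f=\sum_{i=1}^m\frac{u_i(\omega)}{(\omega-\omega_*)^{n_i}}\int\tilde u_i(\omega)f\,\beta_D\de x+R_{\mathrm{hol}}(\omega)f,
\end{equation}
where $R_{\mathrm{hol}}$, $u_i$ and $\tilde u_i$ are holomorphic, and each of the two families $\{u_i(\omega_*)\}$ and $\{\tilde u_i(\omega_*)\}$ is linearly independent in $L^2_{\mathrm{loc}}$. This is Keldysh's normal form \cite{GS}.

To interpret it, apply \eqref{eq:type} to holomorphic families $f(\omega)$ dual to the $\tilde u_i(\omega)$, and use $(P-\omega^2)Rf=f$. The first $n_i$ Taylor coefficients of $u_i$ then satisfy
$$(P-\omega_*^2)u_i^{(\nu)}=2\omega_*u_i^{(\nu-1)}+u_i^{(\nu-2)},\qquad 0\le\nu<n_i,$$
where terms with negative index are zero. They form a basis of the space of generalized resonant modes, which is the span of the ranges of the singular Laurent coefficients of $R$. On this space $P$ has Jordan blocks of sizes $n_1,\dots,n_m$. The type is therefore well defined, the pole has order $n_1$, and there are $m$ independent modes. An \emph{exact exceptional point of order $N\geq2$} is a resonance of type $(N)$.

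\subsection{Layer potentials on spheres}

Let $\Gamma_\omega(x)=e^{\iu\omega|x|}/(4\pi|x|)$ and let $\mathcal S$ be the single layer potential on $\p D$ with this kernel. The jump of $\p_\nu\mathcal S\psi$ from inside to outside is $-\psi$. Let $X=H^{-1/2}(\Sp)$ and $X'=H^{1/2}(\Sp)$, with the \emph{bilinear} pairing $\langle\cdot,\cdot\rangle$ which extends the integral over the unit sphere $\Sp$. Transposes and symmetry always refer to bilinear pairings. We identify $(\psi_j)\in X^N$ with the density on $\p D$ whose value at $z_j+r_jx$ is $r_j^{-2}\psi_j(x)$.

On the unit sphere, at wave number $k$, the interior Dirichlet-to-Neumann map and the single layer potential multiply spherical harmonics of degree $\ell$ by
$$\lambda_\ell(k)=\frac{kj_\ell'(k)}{j_\ell(k)}\qquad\text{and}\qquad s_\ell(k)=\iu kj_\ell(k)h^{(1)}_\ell(k),$$
respectively \cite{nedelec}. For $|k|\le1$ we have, uniformly in $\ell$,
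\begin{equation}\label{eq:bessel}
\lambda_\ell(k)=\ell-\frac{k^2}{2\ell+3}+O(|k|^4),\qquad s_\ell(k)=\frac{1+O(|k|)}{2\ell+1},\qquad s_0(k)=1+\iu k+O(|k|^2).
\end{equation}
The first estimate comes from the power series of $j_\ell$. The second holds because the single layer potential is a holomorphic function of $k$ with values in $\mathcal L(X,X')$. Define
$$q_\ell(k)=\lambda_\ell(k)-\alpha\lambda_\ell(k/v_b),\qquad a_\ell(k)=q_\ell(k)^{-1}-s_\ell(k).$$
For sound-hard balls $q_\ell=\lambda_\ell$, and for sound-soft balls we set $q_\ell^{-1}=0$. Except in the sound-soft case, \eqref{eq:bessel} gives
\begin{equation}\label{eq:a}
q_0(k)=\frac{\beta-1}{3}k^2\big(1+O(|k|^2)\big),\qquad
a_\ell(k)=\frac{\ell+1+\alpha\ell}{(1-\alpha)\ell(2\ell+1)}+O\Big(\frac{|k|}{\ell}\Big)\quad(\ell\ge1).
\end{equation}
We can therefore fix $k_0\in(0,1)$, with $k_0<v_b$ in the penetrable case, such that for $0<|k|<k_0$ we have $q_0(k)\neq0$, and $|q_\ell(k)|\asymp\ell$ and $|a_\ell(k)|\asymp1/\ell$ for $\ell\ge1$. In the sound-soft case only the last property is needed. If $v_b$ is fixed and $\delta$ is small, then $k_0$ and all these constants are independent of $\delta$. From now on we only consider frequencies with
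\begin{equation}\label{eq:range}
0<|\omega|\max_jr_j<k_0.
\end{equation}

We define $A(\omega):X^N\to(X')^N$ by blocks. The block $A_{jj}$ multiplies harmonics of degree $\ell$ by $r_j^{-1}a_\ell(\omega r_j)$, and for $i\ne j$
\begin{equation}\label{eq:offdiag}
A_{ij}\psi(x)=-\int_{\Sp}\Gamma_\omega(z_i+r_ix-z_j-r_jy)\psi(y)\de\sigma(y).
\end{equation}
This operator is symmetric. It is Fredholm of index zero, since $A_{jj}$ is invertible on the harmonics of degree $\ell\ge1$ and the other blocks are smoothing. It is holomorphic in $\omega$, and extends holomorphically to complex radii near the given ones.

\begin{lemma}\label{lem:resolvent}
In the range \eqref{eq:range} we have $R(\omega)=R_1(\omega)+E(\omega)A(\omega)^{-1}E(\omega)^\T$, where $R_1$ and $E$ are holomorphic and $E(\omega):X^N\to L^2_{\mathrm{loc}}$ is injective.
\end{lemma}
\begin{proof}
We begin with penetrable balls. Let $\Lambda$ and $\Lambda_b$ be the interior Dirichlet-to-Neumann maps of $D$ at wave numbers $\omega$ and $\omega/v_b$, and put $Q=\Lambda-\alpha\Lambda_b$. Then $A=Q^{-1}-\mathcal S$. Let $\Pi$ solve the interior Dirichlet problem at wave number $\omega/v_b$. Define $E\psi=\mathcal S\psi$ outside $D$ and $E\psi=\Pi Q^{-1}\psi$ inside. If $E\psi=0$, then $\mathcal S\psi$ vanishes outside $D$ and on $\p D$. It also vanishes inside, because $\omega^2$ is not a Dirichlet eigenvalue of $D$. Hence $\psi=0$ by the jump relation.

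Given $f$, let $f_e$ be its part outside $D$, and let $w$ solve $(-v_b^2\Delta-\omega^2)w=f$ in $D$ with $w=0$ on $\p D$. We seek the solution of $(P-\omega^2)u=f$ as $u=\Gamma_\omega*f_e+\mathcal S\psi$ outside $D$ and $u=w+\Pi g$ inside, where $g$ is the exterior trace of $u$. Since $\Gamma_\omega*f_e+\mathcal S\psi$ solves the homogeneous equation in $D$, we have $\p_\nu u|_+=\Lambda g-\psi$. The flux condition is thus $\Lambda g-\psi=\alpha(\Lambda_bg+\p_\nu w)$, that is, $g=Q^{-1}(\psi+\alpha\p_\nu w)$. This is equivalent to
$$A\psi=(\Gamma_\omega*f_e)|_{\p D}-\alpha Q^{-1}\p_\nu w.$$
Green's formula gives $\beta\int_Df\,\Pi h\de x=-\alpha\int_{\p D}h\,\p_\nu w\de\sigma$ for every $h$, so the right-hand side is $E^\T f$. Moreover $u=R_1f+E\psi$, where $R_1f=\Gamma_\omega*f_e$ outside $D$ and $R_1f=w+\alpha\Pi Q^{-1}\p_\nu w$ inside.

If $\Im\omega>0$ and $A\psi=0$, then $E\psi$ lies in the kernel of $P-\omega^2$, so $\psi=0$. Hence $A$ is invertible and the formula holds for these $\omega$. It extends to \eqref{eq:range} by the analytic Fredholm theorem. For obstacles the argument is the same with the interior terms omitted, with $Q=\Lambda$ in the sound-hard case and $Q^{-1}=0$ in the sound-soft case.
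\end{proof}

\subsection{Reduced matrices}

Suppose that $X^N=X_1\oplus X_2$, where $X_1$ has a fixed finite basis and $X_2$ is closed. The form $\langle A\,\cdot,\cdot\rangle$ has corresponding blocks $A^{11},A^{12},A^{21},A^{22}$. Where $A^{22}:X_2\to X_2'$ is invertible, we call the Schur complement
$$M=A^{11}-A^{12}(A^{22})^{-1}A^{21}$$
a \emph{reduced matrix}. It is symmetric and holomorphic.

\begin{lemma}\label{lem:type}
Let $M$ be an $m\times m$ reduced matrix, defined near a point $\omega_*$ with $\Re\omega_*>0$. Then $\omega_*$ is a resonance if and only if $\det M(\omega_*)=0$. Furthermore:
\begin{itemize}
\item[(i)] If $\det M$ has a zero of order $n\geq1$ at $\omega_*$ and $M(\omega_*)$ has rank $m-1$, then $\omega_*$ has type $(n)$.
\item[(ii)] If $M=\diag\big(d_i(\omega-\omega_*)^{n_i}\big)+O(|\omega-\omega_*|^{n+1})$, with $d_i\ne0$ and $0\le n_i\le n$, then the type of $\omega_*$ is the list of the non-zero $n_i$.
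\end{itemize}
\end{lemma}
\begin{proof}
Block inversion shows that $A^{-1}-VM^{-1}V^\T$ is holomorphic, where $V=(I,-(A^{22})^{-1}A^{21})$ is injective on $\C^m$. Take the local Smith form $M=U_1\diag((\omega-\omega_*)^{n_i})U_2$, with $U_1,U_2$ holomorphic and invertible. By Lemma \ref{lem:resolvent}, \eqref{eq:type} holds with $u_i$ and $\tilde u_i$ the columns of $EVU_2^{-1}$ and $EV(U_1^{-1})^\T$ for which $n_i>0$. These are independent since $EV$ is injective. In case (i), exactly one exponent is non-zero and it equals $n$. In case (ii), $M=\diag((\omega-\omega_*)^{n_i})\big(\diag(d_i)+O(|\omega-\omega_*|)\big)$.
\end{proof}

We will use the following consequence of the inverse function theorem, and refer to it as \emph{persistence}. Suppose that maps $\Phi_L$ between finite-dimensional real spaces converge in $C^1$ to $\Phi$ near a zero of $\Phi$ at which $\Phi$ is a submersion. Then, for large $L$, the maps $\Phi_L$ have zeros converging to that point, at which they are submersions.

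\section{Exceptional points of $N$ resonators}\label{sec:chain}

In this section $v_b$ is fixed and $\delta\to0$. The small parameter is
$$\eps=v_b\sqrt{3\delta},$$
which is the Minnaert frequency of the unit ball \cite{minnaert}. Note that $\beta=3/\eps^2$. We consider the chain
\begin{equation}\label{eq:chain}
r_j=1+\tfrac12\eps b_j,\qquad z_j=\eps^{-1}y_j\e_1,\qquad 0=y_1<y_2<\dots<y_N,
\end{equation}
which is described by the $2N-1$ real parameters $p=(b_1,\dots,b_N,y_2,\dots,y_N)$. Near the Minnaert frequency we write
\begin{equation}\label{eq:mu}
\omega=\eps-\tfrac12\eps^2(\iu+\mu).
\end{equation}

\subsection{Coupling matrix analysis}

The role of the capacitance matrix is played here by the complex symmetric matrix $H(p)$ with entries
$$H_{jj}=b_j,\qquad H_{ij}=\frac{e^{\iu|y_i-y_j|}}{|y_i-y_j|}\quad(i\ne j),$$
which is familiar from Foldy's theory of point scatterers \cite{foldy}.

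\begin{lemma}\label{lem:expansion}
There is $c_0>0$, depending only on $v_b$, with the following property. Fix $C>0$ and let $p$ range over a compact set of parameters. For small $\eps$, there is an $N\times N$ reduced matrix $M$ defined in the whole strip
$$\Omega_\eps=\{\omega:\ 0<\Re\omega<c_0,\ |\Im\omega|<C\eps\}.$$
All zeros of $\det M$ in $\Omega_\eps$ satisfy $|\mu|<C_1$, for a constant $C_1$ independent of $\eps$ and $p$. On bounded sets of $\mu$,
\begin{equation}\label{eq:Mexp}
M=\eps\big(\mu I-H(p)\big)+O(\eps^2),
\end{equation}
and this also holds for bounded complex $b_j$.
\end{lemma}
\begin{proof}
Take as a basis of $X_1$ the constants $(4\pi)^{-1/2}$ on the $N$ spheres, and let $X_2$ consist of the densities with mean zero on each sphere. In $\Omega_\eps$, the kernels \eqref{eq:offdiag} and their derivatives are $O(\eps)$, because the distances are of order $1/\eps$. The diagonal blocks do not couple $X_1$ to $X_2$, and they are uniformly invertible on $X_2$ if $c_0<k_0/2$. Hence $M$ is defined and $M=A^{11}+O(\eps^2)$. The diagonal entries of $A^{11}$ are $r_j^{-1}a_0(\omega r_j)$. By the mean value property, the other entries are
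$$-4\pi\Gamma_\omega(z_i-z_j)j_0(\omega r_i)j_0(\omega r_j)=O(\eps).$$
From \eqref{eq:bessel} and \eqref{eq:a},
\begin{equation}\label{eq:a0}
a_0(k)=\frac{\eps^2}{k^2}\big(1+O(|k|^2+\eps^2)\big)-1-\iu k+O(|k|^2).
\end{equation}

If $\det M=0$, then $a_0(k)=O(\eps)$ for $k=\omega r_j$ and some $j$. When $c_0$ is small, \eqref{eq:a0} first gives $1/2\le|\eps^2/k^2|\le2$, so that $k=O(\eps)$, and then gives $\eps^2/k^2=1+O(\eps)$. Since $\Re k>0$, it follows that $\omega=\eps+O(\eps^2)$, that is, $\mu=O(1)$.

Finally, let $\mu$ be bounded and $k=\omega r_j$. Then $\eps^2/k^2=1+\eps(\iu+\mu-b_j)+O(\eps^2)$, so $a_0(k)=\eps(\mu-b_j)+O(\eps^2)$. The off-diagonal entries are $-\eps H_{ij}+O(\eps^2)$. This proves \eqref{eq:Mexp}, and the computation does not require $b_j$ to be real.
\end{proof}

Let $\chi_p(\mu)=\det(\mu I-H(p))$. Since $H$ has real trace, $\chi_p$ belongs to the set $\mathcal P_N$ of monic polynomials of degree $N$ in which the coefficient of $\mu^{N-1}$ is real. This is a real affine space of dimension $2N-1$, equal to the number of parameters. We now make $H$ nilpotent by adding one resonator at a time.

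\begin{prop}\label{prop:nilpotent}
For every $N\ge2$ there is a parameter $p^0$ such that:
\begin{itemize}
\item[(i)] $\chi_{p^0}(\mu)=\mu^N$, and the differential of $p\mapsto\chi_p\in\mathcal P_N$ at $p^0$ is invertible;
\item[(ii)] the adjugate $B=\adj(-H(p^0))$ satisfies $B_{11}\ne0$ and $g^\T Bg\ne0$, where $g=(e^{-\iu y_j})_{j=1}^N$.
\end{itemize}
\end{prop}
\begin{proof}
For $N=2$ we have $\chi_p=\mu^2-(b_1+b_2)\mu+b_1b_2-e^{2\iu y_2}/y_2^2$. Take $y_2=\pi/2$ and $b_1=-b_2=2/\pi$, so that $\chi_p=\mu^2$. The map $(b_1,b_2)\mapsto(b_1+b_2,b_1b_2)$ has invertible differential there, and the $y_2$-derivative of the constant term has imaginary part $2/y_2^2\neq0$. This gives (i). Also $B=H$ and $g=(1,-\iu)^\T$, so $B_{11}=2/\pi$ and $g^\T Bg=8/\pi$.

Suppose that the result holds for some $N\ge2$. Let $p$ be close to $p^0$, and add a resonator with parameters $b'$ and $y'\gg1$. The new matrix is
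$$H'=\begin{pmatrix}H(p)&h\\h^\T&b'\end{pmatrix},\qquad h=\frac{e^{\iu y'}}{y'}\,\tilde g,\qquad \tilde g_j=\frac{e^{-\iu y_j}}{1-y_j/y'}.$$
Its characteristic polynomial is $\chi'=(\mu-b')\chi_p-wf$, where
$$w=\frac{e^{2\iu y'}}{(y')^2},\qquad f(\mu)=\tilde g^\T\adj(\mu I-H(p))\,\tilde g.$$
Division by $\mu-b'$ gives
$$\mu^{N+1}+wf(\mu)=(\mu-b')T(\mu)+(b')^{N+1}+wf(b').$$
Since $\deg f\le N-1$, the coefficient of $\mu^{N-1}$ in $T$ is $b'$. Thus $T\in\mathcal P_N$.

For a large integer $n$, put $\eta=(\pi n)^{-2/(N+1)}$, $b'=\eta t$ and $y'=\pi n+\theta$. Then
\begin{equation}\label{eq:division}
\chi'-\mu^{N+1}=(\mu-b')F_1-\eta^{N+1}F_2,
\end{equation}
where
$$F_1=\chi_p-T,\qquad F_2=t^{N+1}+e^{2\iu\theta}\Big(\frac{\pi n}{y'}\Big)^2f(\eta t).$$
As $n\to\infty$, the map $(p,t,\theta)\mapsto(F_1,F_2)$ converges locally in $C^1$ to
$$\Big(\chi_p-\mu^N,\ \ t^{N+1}+e^{2\iu\theta}g^\T\adj(-H(p))g\Big).$$
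By (ii), this limit vanishes at some point $(p^0,t_0,\theta_0)$ with $t_0>0$. Its differential there is block triangular. The first diagonal block is invertible by (i). The second is invertible because the derivatives with respect to $t$ and $\theta$ are $(N+1)t_0^N$ and $-2\iu t_0^{N+1}$. By persistence, for large $n$ the map $(F_1,F_2)$ has a nearby zero at which its differential is invertible. The right-hand side of \eqref{eq:division} is a real-linear bijection from the pairs $(F_1,F_2)$ onto $\mathcal P_{N+1}-\mu^{N+1}$. Hence (i) holds for $H'$ at this zero.

It remains to check (ii). At the zero, $|h|=O(\eta^{(N+1)/2})=o(\eta)$ and
$$\det(-H(p))=T(0)=(b')^N+O(|w|)=o(\eta),$$
since $N\ge2$. Expanding the cofactors of $-H'$ along the last row and column, we obtain
$$\adj(-H')=\begin{pmatrix}-b'\adj(-H(p))+O(|h|^2)&O(|h|)\\O(|h|)&\det(-H(p))\end{pmatrix}
=-\eta t_0\begin{pmatrix}B&0\\0&0\end{pmatrix}+o(\eta).$$
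Both conditions in (ii) therefore hold for large $n$.
\end{proof}

\subsection{Exact coalescence}

\begin{thm}\label{thm:chain}
Let $N\ge2$, $v_b>0$ and $C>0$. For every sufficiently small $\delta>0$ there is a real parameter $p=p^0+O(\eps)$ such that the lossless chain \eqref{eq:chain} has an exact exceptional point of order $N$ at a frequency $\omega_*$ with
$$\Re\omega_*=\eps,\qquad\Im\omega_*=-\tfrac12\eps^2+O(\eps^3).$$
The chain has no other resonance in $\Omega_\eps$. Moreover, there is $K\ne0$ such that, when $r_1$ is replaced by $r_1+\rho$, the exceptional point splits into $N$ simple resonances
$$\omega_*+(K\rho)^{1/N}(1+o(1)),\qquad\rho\to0,$$
one for each $N$th root.
\end{thm}
\begin{proof}
Let $d(\mu,p)=\det(\eps^{-1}M)$. By \eqref{eq:Mexp}, $d=\chi_p+O(\eps)$ on bounded sets of $\mu$, and the same holds for the derivatives in $\mu$. For real $t$, let $\Phi(p,t)$ be the Taylor polynomial of degree $N-1$ of $\mu\mapsto d(\mu+\iu t,p)$ at $0$. Then $\Phi$ is a continuous map from a subset of $\R^{2N}$ to $\C^N$, and
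$$\Phi=\Phi_0+O(\eps),\qquad\Phi_0(p,t)=\chi_p(\mu+\iu t)-\mu^N.$$
The map $\Phi_0$ vanishes at $(p^0,0)$. Its differential $\Phi_0'$ there is invertible, by Proposition \ref{prop:nilpotent}(i) and because $\p_t\Phi_0=\iu N\mu^{N-1}$ supplies the missing direction. For a large fixed $C_2$ and small $\eps$, the map $\mathrm{id}-(\Phi_0')^{-1}\Phi$ sends the closed ball of radius $C_2\eps$ about $(p^0,0)$ into itself. Brouwer's theorem gives a zero $(p,t)$ of $\Phi$ in this ball.

For this $p$, the function $d$ vanishes to order at least $N$ at $\mu_*=\iu t$. By Rouch\'e's theorem, it has exactly $N$ zeros in $|\mu|<C_1$. The order is therefore exactly $N$, and by Lemma \ref{lem:expansion} there is no other resonance in $\Omega_\eps$. The $(1,1)$ cofactor of $\eps^{-1}M$ at $\mu_*$ is $B_{11}+O(\eps)\ne0$, so $M$ has rank $N-1$ there. By Lemma \ref{lem:type}(i), the resonance has type $(N)$. Its position follows from \eqref{eq:mu}.

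Since \eqref{eq:Mexp} holds for complex $b_1$, Cauchy's estimate gives $\p_{b_1}d(\mu_*,p)=-B_{11}+O(\eps)\ne0$. Near $(\mu_*,p)$, the equation $d=0$ can thus be solved for $b_1$, and the increment of $b_1$ is a holomorphic function of $\mu$ with a zero of order exactly $N$ at $\mu_*$. Inverting this relation proves the last statement.
\end{proof}

\begin{remark}
For $N=2$, the structure consists of two bubbles with radii $1\pm\eps/\pi+O(\eps^2)$, placed a quarter of a wavelength apart at leading order. For every $N$, the decay rate of the exceptional point is of order $\delta$, while all other resonances with $0<\Re\omega<c_0$ have decay rate at least $Cv_b\sqrt{3\delta}$.
\end{remark}

\section{Clusters with prescribed resonances}\label{sec:cluster}

We now fix an admissible material and prescribe several resonances, with arbitrary types. We call $-\Im\omega$ the \emph{depth} of $\omega$. The construction treats the frequencies in order of increasing depth, and uses the growth of $\Gamma_\omega$ in the lower half-plane. Very small, distant balls can interact strongly at a given depth while having almost no effect at smaller depths. We will place two such groups on opposite sides of the balls already constructed. The two groups then interact more strongly with each other than with those balls.

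\subsection{Small and distant resonators}

Let $\kappa=1$ for sound-soft balls and $\kappa=3$ otherwise. With $\Pi_0$ the projection onto constants on $\Sp$, define
$$W_r=r^{\kappa/2}\Pi_0+r^{1/2}(I-\Pi_0),\qquad \A_{ij}=W_{r_i}A_{ij}W_{r_j}.$$
Since $W_r$ is symmetric, invertible and independent of $\omega$, Lemma \ref{lem:type} applies to reduced matrices of $\A$. As $r_j\to0$, \eqref{eq:bessel} and \eqref{eq:a} show that $\A_{jj}$ converges in norm to an invertible operator $\A^0(\omega):X\to X'$. For sound-soft balls, $\A^0$ multiplies harmonics of degree $\ell$ by $-1/(2\ell+1)$. In the other cases it multiplies them by
$$\frac{3}{(\beta-1)\omega^2}\quad(\ell=0),\qquad\frac{\ell+1+\alpha\ell}{(1-\alpha)\ell(2\ell+1)}\quad(\ell\ge1).$$

For a unit vector $\theta$, define $\phi_\theta\in X'$ by $\phi_\theta(x)=1$ if $\kappa=1$ and $\phi_\theta(x)=1+\iu\omega\,\theta\cdot x$ if $\kappa=3$. The backscattering coefficient
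\begin{equation}\label{eq:Theta}
\Theta(\omega)=\big\langle\phi_\theta,(\A^0)^{-1}\phi_\theta\big\rangle=
\begin{cases}-4\pi,&\kappa=1,\\[0.3em]
\dfrac{4\pi\omega^2}{3}\Big(\beta-1+3\,\dfrac{\alpha-1}{\alpha+2}\Big),&\kappa=3,\end{cases}
\end{equation}
is independent of $\theta$, and is non-zero by admissibility. For a configuration $D$, let $F_\theta\in(X')^N$ have components
$$W_{r_j}\big[y\mapsto e^{-\iu\omega\theta\cdot(z_j+r_jy)}\big].$$
We write $(\phi\otimes F)\psi=\langle F,\psi\rangle\phi$.

\begin{lemma}\label{lem:coupling}
The following estimates hold in operator norm, uniformly for $\omega$ in compact subsets of $\C\setminus\{0\}$.
\begin{itemize}
\item[(i)] If $r_i,r_j\to0$ and $|z_i-z_j|$ is bounded below, then $\|\A_{ij}\|\le C|r_ir_j|^{\kappa/2}|\Gamma_\omega(z_i-z_j)|$. If also $|z_i-z_j|\to\infty$ and the direction of $z_i-z_j$ tends to $\theta$, then
$$\A_{ij}=-(r_ir_j)^{\kappa/2}\,\Gamma_\omega(z_i-z_j)\big(\phi_\theta\otimes\phi_{-\theta}+o(1)\big).$$
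\item[(ii)] If $r_i\to0$, $|z_i|\to\infty$ and the direction of $z_i$ tends to $\theta$, then the block which couples ball $i$ to a fixed configuration $D$ is
$$-r_i^{\kappa/2}\,\Gamma_\omega(z_i)\big(\phi_\theta\otimes F_\theta+o(1)\big).$$
\end{itemize}
They remain uniform when the small radii are complex with $|\arg r|<\pi/4$, and when the radii of $D$ vary in a small complex neighbourhood.
\end{lemma}
\begin{proof}
Let $w$ be holomorphic and bounded in a fixed complex ball about $z$. By Taylor's formula,
$$r^{-\kappa/2}W_r[w(z+r\,\cdot)]=\Pi_0[w(z+r\,\cdot)]+r^{(1-\kappa)/2}(I-\Pi_0)[w(z+r\,\cdot)]$$
converges in $C^1(\Sp)$ as $r\to0$, with error $O(|r|\sup|w|)$. The limit is $w(z)$ if $\kappa=1$ and $w(z)+x\cdot\nabla w(z)$ if $\kappa=3$. For $w=e^{\iu\omega\theta\cdot(\,\cdot\,-z)}$, it equals $\phi_\theta$.

For real $z$ with $|z|\ge d_0>0$, the function $\xi\mapsto\Gamma_\omega(z+\xi)/\Gamma_\omega(z)$ extends holomorphically to $|\xi|<d_0/4$ and is uniformly bounded there. As $|z|\to\infty$, it equals $e^{\iu\omega\xi\cdot z/|z|}+O(1/|z|)$ on every bounded complex set. We apply the first paragraph to the kernel \eqref{eq:offdiag}, in both variables for (i) and in the first variable for (ii).
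\end{proof}

\subsection{Choice of the new resonators}

The first lemma will remove any accidental resonance of the existing configuration at the new frequencies.

\begin{lemma}\label{lem:detune}
Let $D$ be a configuration and let $\omega_l$ be finitely many frequencies satisfying \eqref{eq:range}. There are finitely many distinct unit vectors $\theta_j$ with $\theta_j\cdot\e_3>0$, and numbers $\tilde c_j>0$, such that
\begin{equation}\label{eq:detune}
\A(\omega)-\frac{\Theta(\omega)}{(4\pi)^2}\sum_j\tilde c_j\,F_{\theta_j}\otimes F_{\theta_j}
\end{equation}
is invertible at every $\omega=\omega_l$.
\end{lemma}
\begin{proof}
Fix $\omega=\omega_l$. Suppose that $\langle F_\theta,\psi\rangle=0$ whenever $\theta\cdot\e_3>0$. By analyticity, this holds for all $\theta$. Let $\psi'=(W_{r_j}\psi_j)_j$. Expanding the plane wave in spherical harmonics, we see that $\psi'$ annihilates all the functions $j_\ell(\omega|y|)Y(y/|y|)$, with $Y$ a spherical harmonic of degree $\ell$. By the addition theorem for $\Gamma_\omega$, the potential $\mathcal S\psi'$ vanishes for large $|x|$, and hence everywhere outside $D$. As in Lemma \ref{lem:resolvent}, it follows that $\psi=0$.

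We can therefore choose directions in the open hemisphere such that the $F_{\theta_j}$ restrict to a basis of the dual of $\ker\A(\omega)$. Since $\A(\omega)$ is symmetric and Fredholm, its form is invertible on a closed complement of the kernel. If all these directions are given the same small weight $s>0$, then the Schur complement of \eqref{eq:detune} on the kernel is $-s(4\pi)^{-2}\Theta\,(I+O(s))$ in the dual basis. Hence \eqref{eq:detune} is invertible.

Now take the union over $l$ of these sets of directions. For each $l$, \eqref{eq:detune} is an affine family of finite-rank perturbations which contains an invertible operator. It is thus invertible off the zero set of a non-zero polynomial in the weights. Finitely many such zero sets cannot cover the positive orthant.
\end{proof}

Fix integers $m,n\ge1$, and let $\J$ be the space of complex symmetric $m\times m$ matrix polynomials of degree at most $n$, regarded as a real vector space. Let $\omega_l=x_l-\iu\gamma$, $l\in I'$, be finitely many frequencies of the same depth $\gamma>0$, with distinct $x_l>0$. For $t>1$ and $\tau,\eta\in\R$, define $v_l(\zeta;t,\tau,\eta)\in\C^m$ by
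\begin{equation}\label{eq:v}
(v_l)_i=\frac{\Theta(\omega_l)}{4\pi t}\exp\Big(\iu\zeta t+\iu\omega_l\tau+\iu\omega_l\frac{(2^i-\eta)^2}{2t}\Big),\qquad i=1,\dots,m.
\end{equation}
Let $V_l(t,\tau,\eta)\in\J$ be the Taylor polynomial of $v_lv_l^\T$ at $\zeta=0$, and let $V=(V_l)_{l\in I'}$. The next lemma shows that positive weights are enough to produce any complex data.

\begin{lemma}\label{lem:cone}
For every $T\in\J^{I'}$, there are finitely many distinct triples $(t_j,\tau_j,\eta_j)$ and numbers $c_j^0>0$ such that the vectors $V(t_j,\tau_j,\eta_j)$ span $\J^{I'}$ over $\R$ and
$$\sum_jc_j^0\,V(t_j,\tau_j,\eta_j)=T.$$
\end{lemma}
\begin{proof}
We claim that the non-negative combinations of the vectors $V(t,\tau,\eta)$ fill $\J^{I'}$. If they do not, they form a convex cone contained in a closed half-space. There are then complex-linear functionals $\mathcal L_l$ on $\J$, not all zero, such that $\Re\sum_l\mathcal L_l(V_l(t,\tau,\eta))\ge0$ for all triples. We have
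$$V_l(t,\tau,\eta)=e^{2\gamma\tau}e^{2\iu x_l\tau}V_l(t,0,\eta).$$
So, for fixed $t$ and $\eta$, the trigonometric sum $\Re\sum_le^{2\iu x_l\tau}\mathcal L_l(V_l(t,0,\eta))$ is non-negative and has mean zero over $\tau\in\R$. Being bounded, it also has mean square zero. The frequencies $\pm2x_l$ are distinct, and therefore $\mathcal L_l(V_l(t,0,\eta))=0$ for all $l$, $t$ and $\eta$.

Fix $l$. For $i\le i'$ and $0\le\nu\le n$, let $\lambda_{ii'\nu}$ be the weight which $\mathcal L_l$ gives to the coefficient of $\zeta^\nu$ in the entry $(i,i')$. After removing a non-vanishing common factor, we have
$$\sum_{i\le i'}e^{-\iu\omega_l(2^i+2^{i'})\eta/t}\;e^{\iu\omega_l(4^i+4^{i'})/(2t)}\sum_{\nu=0}^n\lambda_{ii'\nu}\frac{(2\iu t)^\nu}{\nu!}=0.$$
The numbers $2^i+2^{i'}$ with $i\le i'$ are distinct, so the exponentials in $\eta$ are linearly independent. Each polynomial in $t$ therefore vanishes for all $t>1$. Thus every $\mathcal L_l$ is zero, a contradiction which proves the claim.

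Choose a real basis of $\J^{I'}$ among the vectors $V(t,\tau,\eta)$, and let $S$ be the sum of its elements. Write $T-S$ as a non-negative combination, add $S$, merge repeated triples and discard zero weights.
\end{proof}

\subsection{Realization of arbitrary resonances}

Consider data $(\omega_l,\n_l)_{l\in I}$, consisting of distinct frequencies and types. Take $m$ and $n$ so large that each type has at most $m$ entries, each at most $n$. We complete each type with zeros to a list $(n_{l,1},\dots,n_{l,m})$.

We say that a configuration with radii $r^0\in\R^N$ \emph{stably realizes} the data if, for each $l$, there is an $m\times m$ reduced matrix $M_l(\omega,r)$ of $\A$ near $(\omega_l,r^0)$, coming from a splitting independent of $\omega$ and $r$, such that the following hold.
\begin{itemize}
\item[(S1)] The Taylor polynomial of degree $n$ of $M_l(\cdot,r^0)$ at $\omega_l$ is $\diag\big(d_{l,i}(\omega-\omega_l)^{n_{l,i}}\big)$, with all $d_{l,i}\ne0$.
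\item[(S2)] The map which sends the real radii $r$ to the list of these Taylor polynomials in $\J^I$ is a submersion at $r^0$. Here the centres are kept fixed.
\end{itemize}
By Lemma \ref{lem:type}(ii), condition (S1) implies that $\omega_l$ has type $\n_l$. The empty configuration stably realizes the empty data.

\begin{prop}\label{prop:step}
Suppose that $D$ stably realizes data $(\omega_l,\n_l)_{l\in I}$ whose depths are all less than $\gamma$. Let $(\omega_l,\n_l)_{l\in I'}$ be further data of depth $\gamma$ with $\Re\omega_l>0$, whose types obey the same bounds $m$ and $n$. Assume \eqref{eq:range} for all these frequencies. Then, by changing the radii of $D$ arbitrarily little and adding finitely many arbitrarily small balls, we can obtain a configuration which stably realizes the data indexed by $I\cup I'$.
\end{prop}
\begin{proof}
Write $\omega_l=x_l-\iu\gamma$ for $l\in I'$. Take $\theta_j$ and $\tilde c_j$ from Lemma \ref{lem:detune}, applied to $D$ at these frequencies (none are needed if $D$ is empty). Take $(t_j,\tau_j,\eta_j)$ and $c^0_j$ from Lemma \ref{lem:cone}, applied with
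$$T_l=I_m-\diag(\zeta^{n_{l,i}}),$$
where $I_m$ is the identity matrix. For large $L$, we add three groups of balls:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
&centre&$(\text{radius})^\kappa$\\\hline
anchors, $i=1,\dots,m$&$-L\e_1+2^i\sqrt L\,\e_2$&$Le^{-2\gamma L}$\\
reflectors&$\big(L(t_j-1)+\tau_j\big)\e_1+\eta_j\sqrt L\,\e_2$&$c_jLe^{-2\gamma L(t_j-1)}$\\
detuners&$L\theta_j$&$\tilde c_jL^2e^{-2\gamma L}$
\end{tabular}
\end{center}
The free parameters are the old radii $r$, near $r^0$, and the weights $c=(c_j)$, near $c^0$. By Dirichlet's simultaneous approximation theorem, we can let $L\to\infty$ along a sequence on which
\begin{equation}\label{eq:phases}
e^{\iu x_lL}\to1\quad\text{and}\quad e^{\iu x_lLt_j}\to1\qquad\text{for all }l\in I'\text{ and all }j.
\end{equation}
All limits below are uniform for $(r,c)$ in a small complex neighbourhood of $(r^0,c^0)$ which does not depend on $L$.

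The distances between the new centres are bounded below, so the balls are disjoint for large $L$. Each new ball, with centre $z$ and radius $\rho$, satisfies $|z|\asymp L$ and
\begin{equation}\label{eq:size}
|\rho|^{\kappa/2}\le\begin{cases}CL^{1/2}e^{-\gamma|z|}&\text{for anchors and reflectors},\\CLe^{-\gamma|z|}&\text{for detuners}.\end{cases}
\end{equation}
Its diagonal block converges to $\A^0$. The directions of the centres tend to $-\e_1$, $\e_1$ and $\theta_j$ in the three groups. Two of these limits are opposite only for an anchor and a reflector. For every other pair of new centres, there is therefore $c'>0$ such that
\begin{equation}\label{eq:triangle}
|z-z'|\le|z|+|z'|-c'L.
\end{equation}

\emph{Step 1: the old frequencies.} Let $l\in I$. In a small fixed disc about $\omega_l$ we have $|\Im\omega|\le\gamma'$ for some $\gamma'<\gamma$. By Lemma \ref{lem:coupling} and \eqref{eq:size}, every off-diagonal block involving a new ball is exponentially small in $L$ on this disc. Keep the space $X_1$ which defines $M_l$, and add the densities on all new balls to $X_2$. Since $\A^0$ is invertible, this defines a reduced matrix $M_l^L$ for large $L$, and
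\begin{equation}\label{eq:oldlimit}
M_l^L(\omega,r,c)\to M_l(\omega,r).
\end{equation}

\emph{Step 2: the blocks at the new frequencies.} Let $l\in I'$ and put $\omega=\omega_l+\zeta/L$, with $\zeta$ bounded. In the limits below, $\A^0$, $\phi_\theta$, $F_\theta$ and $\Theta$ are evaluated at $\omega_l$. For distances $d=O(L)$ we have $|e^{\iu\omega d}|\le Ce^{\gamma d}$. Lemma \ref{lem:coupling} then gives the following.
\begin{itemize}
\item[(a)] The block between two distinct new balls is exponentially small, unless they are an anchor and a reflector. This follows from \eqref{eq:size} and \eqref{eq:triangle}.
\item[(b)] The block between $D$ and an anchor or a reflector is $O(L^{-1/2})$. This follows from \eqref{eq:size} and the factor $1/|z|$ in $\Gamma_\omega(z)$.
\item[(c)] By \eqref{eq:phases}, the block between the $j$th detuner and $D$ tends to
$$-\frac{\tilde c_j^{\,1/2}e^{\iu\zeta}}{4\pi}\,\phi_{\theta_j}\otimes F_{\theta_j}.$$
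\item[(d)] The distance between the $i$th anchor and the $j$th reflector is
$$Lt_j+\tau_j+\frac{(2^i-\eta_j)^2}{2t_j}+O(1/L),$$
and the product of their radii, raised to the power $\kappa/2$, is $c_j^{1/2}Le^{-\gamma Lt_j}$. Write $v_{l,j}=v_l(\zeta;t_j,\tau_j,\eta_j)$. By \eqref{eq:phases} and \eqref{eq:v}, their block tends to
$$-\frac{c_j^{1/2}(v_{l,j})_i}{\Theta}\,\phi_{-\e_1}\otimes\phi_{\e_1}.$$
\end{itemize}
The remaining off-diagonal blocks involving new balls are the transposes of these. In the limit, the anchors and reflectors decouple from $D$ and the detuners.

\emph{Step 3: the reduced matrix at the new frequencies.} Let $\psi_i$ be the density which equals $(\A^0)^{-1}\phi_{-\e_1}$ on the $i$th anchor and vanishes on all other balls. Let $X_1$ have basis $\psi_1,\dots,\psi_m$. Let $X_2$ consist of the densities whose component on each anchor is annihilated by $\phi_{-\e_1}$. These spaces are complementary because $\Theta\ne0$. On each anchor they are orthogonal for the form $\A^0$, which is therefore invertible on each of them.

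By (a)--(d), the limiting form on $X_2$ is a direct sum of three parts. The first is the restriction of $\A^0$ just described, on each anchor. The second is $\A^0$ on each reflector. The third is the form on $D$ and the detuners. Eliminating the detuners from the third part leaves
$$\A_D(\omega_l,r)-e^{2\iu\zeta}\frac{\Theta}{(4\pi)^2}\sum_j\tilde c_j\,F_{\theta_j}\otimes F_{\theta_j},$$
where $\A_D$ is the operator of $D$ alone. By Lemma \ref{lem:detune}, this is invertible for $r$ near $r^0$ and $\zeta$ in a small fixed disc about $0$. So for large $L$ the splitting defines a reduced matrix $M_l^L$ on this disc.

In the limit, the form on $X_1$ is $\Theta I_m$. The vector $\psi_i$ is coupled only to the reflectors, and by (d) its coupling to the $j$th one is $-c_j^{1/2}(v_{l,j})_i\,\phi_{\e_1}$. Using \eqref{eq:Theta} to eliminate the reflectors, we find that
\begin{equation}\label{eq:newlimit}
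\Theta^{-1}M_l^L(\omega_l+\zeta/L,r,c)\to I_m-\sum_jc_j\,v_{l,j}v_{l,j}^\T.
\end{equation}

\emph{Step 4: exact solution.} Define a map $\Phi_L$ from real $(r,c)$ to $\J^I\times\J^{I'}$ as follows. For $l\in I$, its component is the Taylor polynomial of $M_l^L$ at $\omega_l$, minus the polynomial in (S1). For $l\in I'$, its component is the Taylor polynomial in $\zeta$ of the left-hand side of \eqref{eq:newlimit}, minus $\diag(\zeta^{n_{l,i}})$. These components lie in $\J$ because reduced matrices are symmetric.

The limits \eqref{eq:oldlimit} and \eqref{eq:newlimit} are uniform limits of holomorphic functions of the frequency variable and of $(r,c)$. By Cauchy's estimates, $\Phi_L$ converges in $C^1$ to a map of the form $(\Phi^{\mathrm{old}}(r),\Phi^{\mathrm{new}}(c))$. By (S1) and (S2), $\Phi^{\mathrm{old}}$ vanishes at $r^0$ and is a submersion there. The components of $\Phi^{\mathrm{new}}$ are $T_l-\sum_jc_jV_l(t_j,\tau_j,\eta_j)$, so by Lemma \ref{lem:cone} it vanishes at $c^0$ and is a submersion.

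By persistence, for large $L$ the map $\Phi_L$ has a real zero close to $(r^0,c^0)$ at which it is a submersion. All the radii are positive at this zero. Returning from $\zeta$ to $\omega$, and from the $c_j$ to the radii of the reflectors, we obtain (S1) and (S2) for $I\cup I'$.
\end{proof}

\begin{thm}\label{thm:main}
Fix an admissible material. Let $\omega_1,\dots,\omega_J$ be distinct complex numbers with $\Re\omega_l>0$ and $\Im\omega_l<0$. Let $\n_1,\dots,\n_J$ be arbitrary types and let $r_{\max}>0$. Then there is a finite union of balls of this material, with disjoint closures and radii less than $r_{\max}$, for which each $\omega_l$ is a resonance of type exactly $\n_l$.
\end{thm}
\begin{proof}
We may assume that $r_{\max}\max_l|\omega_l|<k_0$. Choose $m$ and $n$ large enough for all the types, and group the frequencies by depth. Starting from the empty configuration, apply Proposition \ref{prop:step} to each group in order of increasing depth, keeping all radii below $r_{\max}$. The final configuration satisfies (S1) for every $l$, and Lemma \ref{lem:type}(ii) gives the result.
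\end{proof}

\begin{cor}\label{cor:obstacle}
Let $n\ge1$, and let $\Re\omega_*>0$ and $\Im\omega_*<0$. For each of the Dirichlet and Neumann conditions, there is a smooth bounded obstacle in $\R^3$, with connected exterior, whose resolvent has a pole of order exactly $n$ at $\omega_*$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} with the single type $(n)$.
\end{proof}

\begin{remark}
The conditions on the frequencies in Theorem \ref{thm:main} hold for every resonance of every lossless configuration, so the theorem describes all possible finite lists of resonances and types. The realization is also robust. By (S2) and persistence, a small change of the centres or of the material parameters can be compensated exactly by adjusting the radii.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not control the other resonances of the configuration, and the radii used in its proof are exponentially small compared with the distances. In Theorem \ref{thm:chain}, by contrast, the resonators have almost equal size and the exceptional point accounts for all the resonances in the strip $\Omega_\eps$.
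\end{remark}

\section{Concluding remarks}

We have shown that exact exceptional points require neither gain, absorption nor parity--time symmetry. A chain of $N$ lossless high-contrast spheres can merge all of its Minnaert resonances into one pole of order $N$, which has the $N$th-root sensitivity sought in sensing applications. More generally, small spheres of one fixed material can realize any finite list of resonances with any Jordan structure, and this includes sound-soft and sound-hard obstacles.

Three questions remain open. The spacings in Proposition \ref{prop:nilpotent} grow quickly with $N$, and we do not know how short a lossless chain with an exceptional point of order $N$ can be. We also do not know whether positions alone suffice, that is, whether $N$ identical resonators can reach order $N$ for all large $N$. Finally, it would be interesting to decide whether the frequencies in Theorem \ref{thm:main} can be made the only resonances in a given compact subset of the open fourth quadrant.

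\end{document}
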